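\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf UNIQUENESS AND THE RANGE OF SOLVABILITY\\[4pt] FOR THE FU-YAU EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that two distinct elliptic solutions of the Fu-Yau equation on a compact K\"ahler or astheno-K\"ahler manifold are strictly ordered. This gives uniqueness for every slope parameter and every value of the normalization, with no smallness assumption. For negative slope on a K\"ahler manifold, we solve the equation above an explicit threshold, which is optimal. The set of attainable normalizations is always open and contains a half-line, and every such set occurs. Finally, for large normalization we prove existence and uniqueness on an arbitrary compact Hermitian manifold, after inserting a necessary constant.
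\end{abstract}

\section{Introduction}

Let $(X,\om)$ be a compact connected Hermitian manifold of dimension $n\ge2$. Functions are integrated against $dV=\om^n/n!$, and for a $(2,2)$-form $\Xi$ we write $\la\Xi\ra=\Xi\wedge\om^{n-2}/dV$. Fix a slope parameter $\alpha\ne0$, a smooth real $(1,1)$-form $\rho$ and a smooth function $\mu$. The Fu-Yau equation for a smooth function $u$ is
\begin{equation}\label{FY}
\F(u):=\big\la \ddb(e^u\om-\alpha e^{-u}\rho)+n\alpha\,\ddb u\wedge\ddb u\big\ra+\mu=0 .
\end{equation}
Its type is governed by the form
\begin{equation}
\om'=\om'_u=e^u\om+\alpha e^{-u}\rho+2n\alpha\,\ddb u .
\end{equation}
We call a real $(1,1)$-form $\Theta$ {\it elliptic} if $\Theta\wedge\om^{n-2}>0$, that is, if any $n-1$ of its eigenvalues have positive sum. The function $u$ is {\it elliptic} if $\om'_u$ is. It is {\it admissible} if the eigenvalues of $\om'_u$ lie in the cone $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$. Admissible functions are elliptic. The metric $\om$ is {\it astheno-K\"ahler} if $\ddb\,\om^{n-2}=0$, which includes the K\"ahler case. Then $\int_X\mu=0$ is necessary for solvability. We set
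\[
\Sc=\{\min_Xe^u:\ u\ \text{is an admissible solution of (\ref{FY})}\}\subset(0,\infty).
\]

\begin{theorem}\label{T1}
Let $\om$ be astheno-K\"ahler, let $\alpha\neq0$, and assume $\int_X\mu=0$.

{\rm (a)} If $u$ and $v$ are distinct elliptic solutions of (\ref{FY}), then $u<v$ on $X$ or $u>v$ on $X$. In particular, for every $M>0$ there is at most one elliptic solution with $\int_Xe^u=M$. The same holds for the normalizations $\min_Xe^u=m$ and $\|e^{-u}\|_{L^p}=A$.

{\rm (b)} The set $\Sc$ is open and contains a half-line. For all large $M$, the elliptic solution with $\int_Xe^u=M$ exists, is admissible, and is given by a series $e^u=\sum_{k\ge0}M^{1-k}f_k$ converging in $C^{2,1/2}(X)$, with $f_0>0$.
\end{theorem}

Equation (\ref{FY}) was introduced by Fu and Yau \cite{FY1,FY2}, who solved it for $n=2$. In that dimension it is the reduction of the Strominger system to the torus fibrations of Goldstein and Prokushkin \cite{GP}. Phong, Picard and Zhang \cite{PPZ2} solved it on K\"ahler manifolds of any dimension when $\alpha<0$ and $\int_Xe^u$ is sufficiently large. Existence for both signs of $\alpha$ is due to Chu, Huang and Zhu \cite{CHZ1} and to Phong, Picard and Zhang \cite{PPZ3}, and it was extended to astheno-K\"ahler manifolds in \cite{CHZ2}. So the existence of large solutions in (b) is known, although our proof is different.

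Uniqueness was known only for large solutions. The theorems of \cite{CHZ1,CHZ2,PPZ3} that allow $\alpha>0$ also assume that $e^{-u}$ and $e^{-u}|\ddb u|$ are pointwise small. For $\alpha<0$, uniqueness among admissible solutions with $\|e^{-u}\|_{L^n}$ small, and their monotonicity in the K\"ahler case, are proved in \cite{CHZ2}. Part (a) removes all these restrictions. For instance, within the Fu-Yau ansatz an elliptic solution of the Strominger system is determined by $\int_Xe^u$.

Theorem \ref{T1} also shows that {\it every} elliptic solution with $\int_Xe^u=M$ large satisfies
\[
|Du|+|\ddb u|\le C,\qquad e^{-2u}\sigma_2(\om')=\tfrac{n(n-1)}2+O(M^{-1}).
\]
By Jensen's inequality, this covers the solutions with $\|e^{-u}\|_{L^p}$ small. It is the non-degeneracy estimate for $\alpha>0$ that was asked for in \cite{PPZ1,PPZ2}, and obtained in \cite{CHZ1,PPZ3} inside the restricted classes just described.

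\medskip
We turn to the range of the normalization. On a K\"ahler manifold, (\ref{FY}) is equivalent to $\sigma_2(\om')=\Phi(x,e^u,\p u)$. Here, for $t>0$ and a $(1,0)$-covector $p$ at $x$,
\begin{equation}\label{Phi}
\begin{split}
2(n-2)!\,\Phi(x,t,p)={}&\big\la(t\om+\alpha t^{-1}\rho)^2\big\ra-4n\alpha\big\la ip\wedge\bar p\wedge(t\om-\alpha t^{-1}\rho)\big\ra\\
&-4n\alpha^2t^{-1}\big\la2\,{\rm Re}(ip\wedge\bar\p\rho)-\ddb\rho\big\ra-4n\alpha\mu .
\end{split}
\end{equation}
For $\alpha<0$, let $m_*$ be the infimum of those $m>0$ such that, for all $t\ge m$,
\begin{equation}\label{mstar}
t\om\pm\alpha t^{-1}\rho\ \text{ are elliptic},\qquad \Phi(x,t,p)>0\ \text{ for all }(x,p).
\end{equation}
These are pointwise algebraic conditions, and they hold for large $t$. If $\rho=0$, then $\Phi=\frac{n(n-1)}2\big(t^2-4\alpha t|p|^2-\frac{4\alpha\mu}{(n-1)!}\big)$, so that
\begin{equation}\label{mstar0}
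m_*=\Big(\frac{4|\alpha|}{(n-1)!}\,\max_X(-\mu)\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{T2}
Let $\om$ be K\"ahler, let $\alpha<0$, and assume $\int_X\mu=0$. For every $m>m_*$, equation (\ref{FY}) has exactly one smooth solution with $\min_Xe^u=m$. This solution is admissible.
\end{theorem}

Ellipticity is not assumed in the uniqueness statement. As $m$ runs over $(m_*,\infty)$, the integral $\int_Xe^u$ runs over a half-line. Thus Theorem \ref{T2} contains the main theorem of \cite{PPZ2}, with an explicit threshold in place of an unspecified one. One might hope for solutions at every normalization, or at least that $\Sc$ is an interval. Neither is true.

\begin{theorem}\label{T3}
In each dimension $n\ge2$ there are examples on complex tori, with $\om$ K\"ahler and $\int_X\mu=0$, of the following kinds.

{\rm (a)} For $\alpha<0$ and $\rho=0$, the number $m_*>0$ can be prescribed, and $\Sc=(m_*,\infty)$.

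{\rm (b)} For $\alpha>0$, $\rho=0$ and a fixed function $\mu$, the number $\inf\Sc$ can be made arbitrarily large by changing $\om$.

{\rm (c)} For any $\alpha\ne0$, the set $\Sc$ can be any given open subset of $(0,\infty)$ that contains a half-line.
\end{theorem}

By (a), the constant in (\ref{mstar0}) is optimal. By (b), no threshold depending only on $n,\alpha,\mu$ exists for positive slope, so the two signs really differ. By (c), the description of $\Sc$ in Theorem \ref{T1} cannot be improved.

\medskip
The problem on general Hermitian manifolds was left open in \cite{CHZ2}. Fu, Wang and Wu \cite{FWW} showed that there is a unique constant $\gamma=\gamma(\om)$ for which $\la\ddb(f\om)\ra=\gamma f$ has a positive solution $f$. They also showed that every compact complex threefold carries a metric with $\gamma\neq0$.

\begin{theorem}\label{T4}
Let $\om$ be any Hermitian metric, and let $\alpha,\rho,\mu$ be arbitrary. There is $m'$ such that, for each $m>m'$, there is exactly one pair consisting of an elliptic function $u$ and a constant $c=c(m)$ with
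\begin{equation}\label{FYc}
\F(u)=c\,e^u,\qquad \min_Xe^u=m .
\end{equation}
The function $u$ is admissible, and $c(m)=\gamma+O(m^{-1})$. Either $c(m)=0$ for all large $m$, or $c(m)\ne0$ for all large $m$.
\end{theorem}

In particular, if $\gamma\ne0$ then (\ref{FY}) has no elliptic solution with $\min_X u$ large, so the constant is needed. The thresholds in Theorems \ref{T1}(b) and \ref{T4} are not explicit, and we make no claim about small $m$ when $\om$ is not astheno-K\"ahler.

\medskip
Here are the main ideas. The difference $w$ of two solutions satisfies a linear equation that need not be elliptic, since the set of elliptic functions need not be convex. But this equation is in divergence form, and it is elliptic {\it along the zero set of $w$}. That suffices for an argument in the manner of Kato's inequality \cite{Ka} and Kruzhkov's entropy method \cite{Kr}. A weighted version gives the uniqueness in Theorem \ref{T4}. Large solutions come from the implicit function theorem, in the spirit of the large radius constructions of \cite{LY,AG}.

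For Theorem \ref{T2} we follow the scheme of \cite{PPZ2}, which combines a $C^2$ estimate of Hou-Ma-Wu type \cite{HMW} with the Liouville theorem of Dinew and Ko{\l}odziej \cite{DK}. The $C^2$ estimate in \cite{PPZ2} rests on a cancellation that is established for $e^u$ large. We replace it by the convexity of $\Phi^{1/2}$ in $p$, which persists down to $m_*$. Convexity in the gradient is a familiar hypothesis for real Hessian equations, see \cite{GJ}.

Theorem \ref{T1} is proved in \S2 and \S3, Theorem \ref{T2} in \S4--\S6, and Theorem \ref{T4} in \S7. The examples are in \S8.

\section{The Comparison Principle}

For a real $(1,1)$-form $\Theta$, put $L_\Theta h=\la\ddb(h\Theta)\ra$. This operator is elliptic wherever $\Theta$ is, and the linearization of $\F$ at $u$ is $L_{\om'_u}$. Hence, for any $u,v$ and $w=u-v$,
\begin{equation}\label{diff}
\F(u)-\F(v)=L_\Theta w,\qquad\Theta=\int_0^1\om'_{v+sw}\,ds .
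\end{equation}
The basic observation is that
\begin{equation}\label{key}
\Theta=\tfrac12(\om'_u+\om'_v)\qquad\text{on }\{w=0\}.
\end{equation}
We also record the chain rule, for a smooth function $A$ of one variable:
\begin{equation}\label{chain}
\ddb(A(w)\Theta)=A'(w)\,\ddb(w\Theta)+A''(w)\,i\p w\wedge\bar\p w\wedge\Theta+\big(A(w)-wA'(w)\big)\,\ddb\Theta .
\end{equation}
In the rest of this section $\om$ is astheno-K\"ahler and $\int_X\mu=0$. By Stokes' theorem, $\int_XL_\Theta h=0$ and $\int_X\F(u)=0$ for all $\Theta,h,u$.

\subsection{Ordering of solutions}

\begin{lemma}\label{kato}
Let $\Theta$ and $w$ be smooth, with $L_\Theta w=0$. If $\Theta$ is elliptic at each point of $Z=\{w=0\}$, then $Z=\emptyset$ or $Z=X$.
\end{lemma}

\noindent{\it Proof.} The open set $U$ where $\Theta$ is elliptic contains $\{|w|\le\e\}$ for small $\e$. Choose a smooth convex function $A$ with $A(s)=|s|$ for $|s|\ge1$, and put $A_\e(s)=\e A(s/\e)$. Then $|A_\e-sA_\e'|\le C\e$, and $A_\e''(w)\geq 0$ is supported in $U$. By (\ref{chain}),
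\[
L_\Theta(A_\e(w))\ge-C\e .
\]
Letting $\e\to0$, we find that the distribution $L_\Theta|w|$ is a nonnegative measure. Its total mass is zero, so $L_\Theta|w|=0$.

By elliptic regularity, $|w|$ is smooth in $U$. A nonnegative solution of a linear elliptic equation that vanishes at a point vanishes nearby, by the strong maximum principle. No sign condition on the zeroth order coefficient is needed for this. So $Z$ is open as well as closed. Q.E.D.

\medskip
If $u,v$ are elliptic solutions of (\ref{FY}), then by (\ref{diff}) and (\ref{key}) the lemma applies to $w=u-v$. This proves Theorem \ref{T1}(a).

\subsection{Proof of the openness of $\Sc$}

We use an index argument, as in \cite{FY1,PPZ2}. Let $u$ be an admissible solution. The elliptic operator $L_{\om'_u}:C^{2,1/2}\to C^{1/2}$ has index $0$, and its range consists of functions of mean zero. So its kernel is non-trivial. By Lemma \ref{kato}, non-zero elements of the kernel vanish nowhere. Hence the kernel is spanned by one positive function, and the range is the whole space of functions of mean zero.

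The implicit function theorem now gives a $C^1$ curve of solutions $u_s$ with $u_0=u$ and $\p_su_s>0$. For small $s$ they are admissible, and therefore smooth. Both $\min_Xe^{u_s}$ and $\int_Xe^{u_s}$ are continuous and strictly increasing in $s$. Thus $\Sc$ is open.

\section{Solutions with Large Normalization}

In this section $\om$ is any Hermitian metric. Let $Pf=\la\ddb(f\om)\ra$, and let $f_0>0$ satisfy $Pf_0=\gamma f_0$ and $\int_Xf_0=1$ \cite{FWW}. The elliptic operator $h\mapsto(P-\gamma)(f_0h)$ has index $0$ and no zeroth order term. By the strong maximum principle, its kernel consists of the constants, and each non-zero function in its range changes sign. It follows in the standard way (cf.\ \cite{Ga}) that there is a smooth $\psi>0$ with
\begin{equation}\label{psi}
P^*\psi=\gamma\psi,\qquad\ker(P-\gamma)=\R f_0,\qquad{\rm Range}(P-\gamma)=\psi^\perp .
\end{equation}

\begin{proposition}\label{family}
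There is $M_0$ such that, for $M\ge M_0$, there are smooth functions $v_M$ and constants $c_M$ with
\[
\F(v_M)=c_Me^{v_M},\qquad\int_Xe^{v_M}=M,\qquad\om'_{v_M}>0,\qquad\p_Mv_M>0 .
\]
The pair $(M^{-1}e^{v_M},c_M)\in C^{2,1/2}\times\R$ is a convergent power series in $M^{-1}$ with constant term $(f_0,\gamma)$. In particular,
\begin{equation}\label{vbounds}
\|v_M-\log M\|_{C^2}+M|c_M-\gamma|+\|(P-\gamma)e^{v_M}\|_{L^\infty}\le C .
\end{equation}
\end{proposition}

\noindent{\it Proof.} With $\e=M^{-1}$ and $e^v=f/\e$, the equations become
\begin{equation}\label{scaled}
Pf-cf+\e\big(n\alpha\la(\ddb\log f)^2\ra+\mu\big)-\e^2\alpha\la\ddb(f^{-1}\rho)\ra=0,\qquad\int_Xf=1 .
\end{equation}
They are real-analytic in $(f,c,\e)\in C^{2,1/2}\times\R\times\R$ near the solution $(f_0,\gamma,0)$. The derivative in $(f,c)$ at that point is
\[
(h,b)\mapsto\Big((P-\gamma)h-bf_0,\ \int_Xh\Big).
\]
It is invertible by (\ref{psi}), since $\int_X\psi f_0>0$. The analytic implicit function theorem gives solutions $(f_\e,c_\e)$ for small $|\e|$.

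For $v=\log(f_\e/\e)$ and small $\e>0$, we have $\om'_v=\e^{-1}f_0\om+O(1)>0$ and $\p_\e v=-\e^{-1}+O(1)<0$. Smoothness follows from ellipticity. The last bound in (\ref{vbounds}) follows from (\ref{scaled}). Q.E.D.

\medskip
If $\om$ is astheno-K\"ahler and $\int_X\mu=0$, integration over $X$ gives $c_M=0$. This completes the proof of Theorem \ref{T1}.

\section{The $C^2$ Estimate}

In \S4--\S6, $\om$ is K\"ahler and $\alpha<0$. We write $\Delta$ for the trace of $\ddb$, and subscripts on functions denote covariant derivatives.

\begin{proposition}\label{C2}
Let $m_*<m_1\le m_2$. Every admissible solution of (\ref{FY}) with $m_1\le e^u\le m_2$ satisfies
\[
\sup_X|\ddb u|\le C\big(1+\sup_X|Du|^2\big),
\]
where $C$ depends only on $(X,\om),\alpha,\rho,\mu,m_1,m_2$.
\end{proposition}

\subsection{The Hessian form of the equation}

Put $\chi=e^u\om+\alpha e^{-u}\rho$ and $\varphi=2n\alpha u$, so that $\om'=\chi+\ddb\varphi$. We have
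\begin{align*}
(\om')^2&=\chi^2+4n\alpha\big(\chi\wedge\ddb u+n\alpha(\ddb u)^2\big),\\
\ddb(e^u\om-\alpha e^{-u}\rho)&=\chi\wedge\ddb u+i\p u\wedge\bar\p u\wedge(e^u\om-\alpha e^{-u}\rho)\\
&\qquad+\alpha e^{-u}\big(2\,{\rm Re}(i\p u\wedge\bar\p\rho)-\ddb\rho\big).
\end{align*}
Since $\la(\om')^2\ra=2(n-2)!\,\sigma_2(\om')$, equation (\ref{FY}) is equivalent to $\sigma_2(\om')=\Phi$, with $\Phi$ as in (\ref{Phi}). This rewriting is taken from \cite{PPZ2}. Let
\[
W=\Phi^{1/2},\qquad H=\sigma_1(\om'),\qquad K=1+\sup_X|D\varphi|^2,\qquad Q^2=\sum_{i,k}\big(|\varphi_{ik}|^2+|\varphi_{i\bar k}|^2\big).
\]
The equation then reads
\begin{equation}\label{cone}
H^2=|\om'|^2+2W^2 .
\end{equation}

By (\ref{mstar}) and $\alpha<0$, the function $\Phi$ is a positive definite quadratic form in $(1,p)$, uniformly for $x\in X$ and $t\in[m_1,m_2]$. Hence $W$ is {\it convex in $p$}, and
\[
|\p_{x,t}^k\p_p^lW|\le C(1+|p|)^{1-l}\qquad(k+l\le2).
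\]
Differentiate $W(x,e^u,\p u)$ in normal coordinates. In $\Delta W$, the term quadratic in the second derivatives of $\varphi$ is nonnegative by convexity. We obtain
\begin{equation}\label{W}
W\le CK^{1/2},\quad|DW|\le C(Q+K),\quad\Delta W\ge-C\big(|DH|+K^{1/2}Q+K^{3/2}\big).
\end{equation}

From now on we compute at a point where $H\ge K$, in a unitary frame in which $\om'$ is diagonal with eigenvalues $\lambda_i$. The linearization of $\sigma_2$ at this point is $L=\sum_iF_iD_iD_{\bar i}$, with $F_i=H-\lambda_i$. By (\ref{cone}),
\[
|\lambda_i|<H,\qquad F_i\ge W^2/H,\qquad\sum F_i=(n-1)H,\qquad\sum F_i\lambda_i=2W^2 .
\]
Set $B^2=\sum_{i,k}F_i(|\varphi_{ik}|^2+|\varphi_{i\bar k}|^2)$ and $Y=\sum_iF_i\lambda_i^2$. Then
\begin{equation}\label{BY}
WQ\le H^{1/2}B,\qquad B^2\ge\tfrac12Y-CH .
\end{equation}

\subsection{The linearized operator}

\begin{lemma}\label{low}
There is a uniform constant $c_0>0$ such that
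\[
L|D\varphi|^2\ge\tfrac34B^2-CHK,\qquad-L\varphi\ge c_0H-C(Y/H)^{1/2}-CK .
\]
\end{lemma}

\noindent{\it Proof.} Differentiating the equation gives $\sum_iF_iD_k\om'_{i\bar i}=2WW_k$. Since $|D\chi|\le CK^{1/2}$, commuting derivatives yields
\[
L|D\varphi|^2\ge B^2-CK^{1/2}W|DW|-CHK .
\]
By (\ref{W}) and (\ref{BY}), $W|DW|\le C(H^{1/2}B+K^{3/2})$. The first inequality follows.

Next, $-L\varphi=\sum_j\lambda_j\tilde\chi_j-2W^2$, where $\tilde\chi_j=\sum_{i\ne j}\chi_{i\bar i}$. By (\ref{mstar}), $c_0\le\tilde\chi_j\le C$. Hence $\sum_j\lambda_j\tilde\chi_j\ge c_0H-C\sum_{\lambda_j<0}|\lambda_j|$. If $\lambda_j<0$, then $F_j\ge H$, so $\lambda_j^2\le Y/H$. Q.E.D.

\begin{lemma}\label{third}
Let $0<\delta\le1/12$, and suppose that $\delta H\ge\max(K,W)$. Let $I=\{i:|\lambda_i|\le\delta H\}$. Then
\[
\frac{LH}H\ge(1-3\delta)\sum_{i\in I}\frac{F_i|H_i|^2}{H^2}+\frac{2W\Delta W}H-CH,
\]
with $C$ independent of $\delta$.
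\end{lemma}

\noindent{\it Proof.} Applying $\Delta$ to (\ref{cone}) gives
\[
\sum_iF_i\,\Delta\om'_{i\bar i}=E+2W\Delta W,\qquad E=|D\om'|^2+2|DW|^2-|DH|^2 .
\]
We have $|\ddb\varphi|\le CH$ and $|D\bar D\chi|\le CH$. Commuting derivatives therefore gives $H_{i\bar i}=\Delta\om'_{i\bar i}+O(H)$, and
\begin{equation}\label{LH}
LH\ge E+2W\Delta W-CH^2 .
\end{equation}

Put $t_{ij}=D_i\om'_{j\bar j}$. Since $\om$ is K\"ahler, $D_j\om'_{i\bar j}=t_{ij}+O(K^{1/2})$, so that
\[
|D_j\om'_{i\bar j}|^2\ge(1-\delta)|t_{ij}|^2-CK/\delta .
\]
In $|D\om'|^2$ we keep only these terms with $i\ne j$, together with all the $|t_{ij}|^2$. As $K/\delta\le H$, we find
\[
E\ge\sum_iE_i-CH,\qquad E_i=|t_{ii}|^2+(2-\delta)\sum_{j\ne i}|t_{ij}|^2+2|W_i|^2-|H_i|^2 .
\]
Differentiating (\ref{cone}) once gives $HH_i=\sum_j\lambda_jt_{ij}+2WW_i$. By the Cauchy-Schwarz inequality,
\[
H^2|H_i|^2\le\Big(\lambda_i^2+\frac1{2-\delta}\sum_{j\ne i}\lambda_j^2+2W^2\Big)\big(E_i+|H_i|^2\big).
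\]
The first factor is at most $H^2$, so $E_i\ge0$ for every $i$. For $i\in I$ it is at most
\[
\Big(\frac1{2-\delta}+3\delta^2\Big)H^2\le\frac{H^2}{2-2\delta},
\]
and moreover $F_i\le(1+\delta)H$. Hence $E_i\ge(1-2\delta)|H_i|^2\ge(1-3\delta)F_i|H_i|^2/H$ for $i\in I$. Substituting in (\ref{LH}) proves the lemma. Q.E.D.

\subsection{Proof of the $C^2$ estimate}

The bounds on $e^u$ confine $\varphi$ to a fixed interval $[b_0,b_1]$. We use a variant of the test function of \cite{HMW}, with the trace in place of the largest eigenvalue:
\[
G=\log H+\eta(|D\varphi|^2)+\zeta(\varphi),\qquad\eta(s)=-\tfrac12\log(2K-s),\qquad\zeta(s)=e^{N(b_1-s)} .
\]
Here $N\geq 1$ will be fixed below, and $\delta=\frac1{12}e^{-N(b_1-b_0)}$. Then
\[
\frac1{4K}\le\eta'\le\frac1{2K},\qquad\eta''=2\eta'^2,\qquad-\zeta'=N\zeta\ge N,\qquad\zeta''\ge6\delta\zeta'^2 .
\]
Constants denoted by $C$ or $C_1$ are independent of $N$, while $C_N$ may depend on $N$. The oscillation of $\eta+\zeta$ is at most $C_N$, and $|\om'|\le H$. So it suffices to prove that $H\le C_NK$ at a maximum point of $G$. We may therefore assume that Lemmas \ref{low} and \ref{third} apply there.

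At this point $H_i/H=-\eta'(|D\varphi|^2)_i-\zeta'\varphi_i$, and thus
\begin{equation}\label{crit}
\frac{|H_i|^2}{H^2}\le\eta''\big|(|D\varphi|^2)_i\big|^2+2\zeta'^2|\varphi_i|^2 .
\end{equation}
We also have
\[
0\ge LG=\frac{LH}H+\eta'L|D\varphi|^2+\zeta'L\varphi+\sum_iF_i\Big(\eta''\big|(|D\varphi|^2)_i\big|^2+\zeta''|\varphi_i|^2-\frac{|H_i|^2}{H^2}\Big).
\]
Insert Lemma \ref{third}. For $i\in I$, only $3\delta|H_i|^2/H^2$ remains to be absorbed, and (\ref{crit}) shows that the terms with $\eta''$ and $\zeta''$ absorb it. For $i\notin I$, by (\ref{crit}) the summand is at least $-2\zeta'^2KF_i\ge-C_NKF_i\lambda_i^2/H^2$. Therefore
\begin{equation}\label{main}
0\ge\frac{2W\Delta W}H+\eta'L|D\varphi|^2+\zeta'L\varphi-CH-C_N\frac{KY}{H^2}.
\end{equation}

The critical point equation also gives $|DH|/H\le CK^{-1/2}Q+C_NK^{1/2}$. By (\ref{W}), (\ref{BY}) and $H\ge K$,
\[
\frac{2W\Delta W}H\ge-CK^{-1/2}H^{1/2}B-CH-C_NK\ge-\frac{B^2}{16K}-CH-C_NK .
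\]
By Lemma \ref{low}, $\eta'L|D\varphi|^2\ge\frac3{16K}B^2-CH$. Using the second inequalities of Lemma \ref{low} and of (\ref{BY}), we see that (\ref{main}) implies
\[
0\ge\frac Y{16K}+(c_0N-C_1)H-C_N\Big(K+\Big(\frac YH\Big)^{1/2}+\frac{KY}{H^2}\Big).
\]
Fix $N$ with $c_0N\ge C_1+1$. We have $C_N(Y/H)^{1/2}\le\frac Y{32K}+8C_N^2$, because $K\le H$. If $H^2\le32C_NK^2$, we are done. Otherwise $C_NKY/H^2\le\frac Y{32K}$, and we conclude that $H\le(C_N+8C_N^2)K$. Q.E.D.

\section{The Gradient Estimate}

\begin{proposition}\label{C1}
Under the hypotheses of Proposition \ref{C2}, $\sup_X|Du|\le C$.
\end{proposition}

\noindent{\it Proof.} This is the blow-up argument of \cite{DK}, as adapted in \cite{PPZ2}. Let $\beta$ be the flat metric on $\C^n$. The Liouville theorem of \cite{DK} states that a bounded Lipschitz $2$-subharmonic function $\hat\varphi$ on $\C^n$ with $(\ddb\hat\varphi)^2\wedge\beta^{n-2}=0$ is constant.

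Suppose that $R_j=\sup_X|D\varphi_j|=|D\varphi_j(x_j)|\to\infty$ along a sequence of solutions. In normal coordinates at $x_j$, put $\hat\varphi_j(z)=\varphi_j(z/R_j)$. These functions and their gradients are uniformly bounded. So are their complex Hessians, by Proposition \ref{C2}. By $W^{2,p}$ estimates, a subsequence converges in $C^1_{loc}(\C^n)$ to a bounded Lipschitz function $\hat\varphi$ with $|D\hat\varphi(0)|=1$.

The matrix of $\ddb\hat\varphi_j$ at $z$ differs by $O(R_j^{-2})$ from that of $R_j^{-2}\om'_j$ at $z/R_j$. The latter form lies in $\Gamma_2$, and its $\sigma_2$ is $R_j^{-4}W^2=O(R_j^{-2})$. The rescaled metrics converge to $\beta$. Since $\overline\Gamma_2$ is convex, $\hat\varphi$ is $2$-subharmonic. Moreover,
\[
(\ddb\hat\varphi_j)^2=d\big(i\bar\p\hat\varphi_j\wedge\ddb\hat\varphi_j\big)
\]
converges weakly to $(\ddb\hat\varphi)^2$, so $(\ddb\hat\varphi)^2\wedge\beta^{n-2}=0$. Thus $\hat\varphi$ is constant, a contradiction. Q.E.D.

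\section{Solving the Equation for Negative Slope}

We now prove Theorem \ref{T2}. Let $u$ be any smooth solution with $\min_Xe^u>m_*$. Then $\sigma_2(\om')=\Phi>0$, so $\sigma_1(\om')$ never vanishes. At a maximum point of $u$ we have $\om'\ge\chi$, because $\alpha<0$, and $\sigma_1(\chi)>0$ by (\ref{mstar}). Hence $u$ is admissible. Uniqueness follows from Theorem \ref{T1}(a).

For existence we use the method of continuity in $m$. Write $u_m$ for the admissible solution with $\min_Xe^{u_m}=m\in\Sc$. Let $m_0$ be the infimum of all $m>0$ with $(m,\infty)\subset\Sc$. It is finite by Theorem \ref{T1}(b). Suppose that $m_0>m_*$. For $m_0<m\le m_0+1$, the ordering of solutions supplies the $C^0$ estimate
\[
m_0\le e^{u_m}\le\max_Xe^{u_{m_0+1}} .
\]
Propositions \ref{C2} and \ref{C1} then bound $Du_m$ and $\ddb u_m$. So $u_m$ is bounded in $C^{1,1/2}$, and $\chi$ and $\log\Phi$ are bounded in $C^{1/2}$.

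By \cite{TWWY}, an admissible solution of $\sigma_2(\chi+\ddb\varphi)=\Phi$ is bounded in $C^{2,\theta}$, for some $\theta>0$, in terms of $\|\varphi\|_{L^\infty}$, $\sup\Delta\varphi$ and H\"older norms of $\chi$ and $\log\Phi$. Hence a subsequence of the $u_m$ converges in $C^2$, as $m\downarrow m_0$, to a $C^{2,\theta}$ solution $u$ with $\min_Xe^u=m_0$. It is admissible since $\Phi>0$, and it is smooth by Schauder theory. So $m_0\in\Sc$. As $\Sc$ is open, this contradicts the definition of $m_0$. Q.E.D.

\section{General Hermitian Manifolds}

We prove Theorem \ref{T4}. The function $M\mapsto\min_Xe^{v_M}$ is continuous, strictly increasing and comparable to $M$, and $c_M$ is analytic in $M^{-1}$. So all the assertions follow from Proposition \ref{family}, once we show that {\it every elliptic solution $(u,c)$ of (\ref{FYc}) with $m$ large is one of the pairs $(v_M,c_M)$}. Constants below depend only on $(X,\om),\alpha,\rho,\mu$.

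\subsection{Matching the constant}

Let $m>\max_Xe^{v_{M_0}}$. Let $M_-$ be the largest $M$ with $v_M\le u$, and let $M_+$ be the smallest $M$ with $v_M\ge u$. Both $v_{M_\pm}$ touch $u$, and $m/C\le M_-\le M_+$. At the points of contact, (\ref{diff}) and (\ref{key}) give
\[
c_{M_-}\le c\le c_{M_+}.
\]
So $c=c_M$ for some $M\in[M_-,M_+]$. Put $v=v_M$ and $w=u-v$. Then $w$ vanishes somewhere, since $v_{M_-}\le v\le v_{M_+}$. It solves the linear equation
\[
L_\Theta w=c\Big(\int_0^1e^{v+sw}ds\Big)w,
\]
which is elliptic near $\{w=0\}$. By the strong maximum principle, it suffices to show that $w$ does not change sign.

\subsection{An integral estimate}

\begin{lemma}\label{energy}
Let $m$ be large. For every smooth nondecreasing function $g$ with $g(0)=0$,
\begin{equation}\label{en}
\int_Xg'(w)e^u|Dw|^2\le C\int_X|g(w)|\Big(|e^w-1|+\frac{|1-e^{-w}|}M+|w|+|Dw|^2\Big).
\end{equation}
\end{lemma}

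\noindent{\it Proof.} Set
\begin{gather*}
a_1(s)=e^s-1,\qquad a_2(s)=1-e^{-s},\qquad a_3(s)=s,\\
\theta_1=e^v\om,\qquad\theta_2=\alpha e^{-v}\rho,\qquad\theta_3=n\alpha\,\ddb(u+v).
\end{gather*}
Subtracting the equations for $u$ and $v$ gives $\sum_j\la\ddb(a_j(w)\theta_j)\ra=c\,a_1(w)e^v$. Let $A_j(s)=\int_0^sga_j'$, so that $0\le A_j\le ga_j$. In what follows, these functions are evaluated at $w$. By (\ref{chain}),
\begin{equation}\label{entropy}
\sum_j\la\ddb(A_j\theta_j)\ra=c\,ga_1e^v+g'\Big\la i\p w\wedge\bar\p w\wedge\sum_ja_j'\theta_j\Big\ra+\sum_j(A_j-ga_j)\la\ddb\theta_j\ra .
\end{equation}
By (\ref{vbounds}) and $e^u\ge m$,
\[
\sum_ja_j'\theta_j=\tfrac12\om'_u+\tfrac12(e^u\om+\alpha e^{-u}\rho)+n\alpha\,\ddb v\ge\tfrac12\om'_u+\tfrac14e^u\om .
\]
As $\om'_u$ is elliptic, the term containing $g'$ in (\ref{entropy}) is at least $\frac14g'e^u|Dw|^2$.

Multiply (\ref{entropy}) by $\psi$ and integrate. We bound the other terms one index at a time. For $j=1$, we use $P^*\psi=\gamma\psi$ and include the term containing $c$:
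\begin{multline*}
\int_X\psi\big(P(A_1e^v)-c\,ga_1e^v-(A_1-ga_1)Pe^v\big)\\
=\int_X\psi\big((\gamma-c)e^vga_1-(A_1-ga_1)(P-\gamma)e^v\big).
\end{multline*}
By (\ref{vbounds}), this is at most $C\int_Xga_1$.

Let $\Omega=\ddb(\psi\om^{n-2})$, which is a fixed closed form. For $j=2$, the terms are $\int_XA_2\theta_2\wedge\Omega$ and $-\int_X\psi(A_2-ga_2)\la\ddb\theta_2\ra$. Since $\|\theta_2\|_{C^2}\le C/M$, they are at most $CM^{-1}\int_Xga_2$.

For $j=3$, we have $\ddb\theta_3=0$. Writing $u+v=w+2v$ and integrating by parts,
\[
\int_XA_3\theta_3\wedge\Omega=-n\alpha\int_Xg\,i\p w\wedge\bar\p w\wedge\Omega+2n\alpha\int_XA_3\,\ddb v\wedge\Omega\le C\int_X|g|\big(|Dw|^2+|w|\big).
\]
Adding these estimates proves (\ref{en}). Q.E.D.

\subsection{Proof of uniqueness}

By approximation, (\ref{en}) also holds for the two Lipschitz functions $g$ used below. One of the sets $\{w>0\}$ and $\{w<0\}$ has at most half the volume of $X$. Recall that a Lipschitz function $y$ vanishing on at least half of $X$ satisfies the Poincar\'e inequality $\int_Xy^2\le C\int_X|Dy|^2$.

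Suppose first that $\{w>0\}$ is the smaller set. Take $g(s)=(e^s-1)_+$ and $y=g(w)$. On $\{w>0\}$ we have $g'e^u|Dw|^2=e^v|Dy|^2$, as well as $0\le1-e^{-w}\le w\le y$ and $y|Dw|^2\le|Dy|^2$. So (\ref{en}) gives
\[
M\int_X|Dy|^2\le C\int_X(y^2+|Dy|^2)\le C\int_X|Dy|^2 .
\]
Since $M\ge m/C$ is large, $y=0$, that is, $w\le0$.

Suppose next that $\{w<0\}$ is the smaller set. Take $g(s)=-(e^{-s}-1)_+$ and $y=(-w)_+$. On $\{w<0\}$ we have $g'e^u=e^v$ and $e^y=e^{v-u}\le CM/m$. Therefore
\[
|g|=|1-e^{-w}|\le C\frac Mm\min(1,y),\qquad|e^w-1|\le y .
\]
Now (\ref{en}) gives
\[
M\int_X|Dy|^2\le C\Big(\frac Mm+\frac M{m^2}\Big)\int_X(y^2+|Dy|^2)\le C\frac Mm\int_X|Dy|^2 .
\]
For large $m$ this forces $y=0$, that is, $w\ge0$. Theorem \ref{T4} is proved. Q.E.D.

\section{Examples}

\subsection{Reduction to one variable}

Let $X=\big(\C/(2\pi{\bf Z}+i{\bf Z})\big)\times T$, where $(T,\beta)$ is a flat complex torus of dimension $n-1$. Let $z$ be the coordinate on the first factor, and $x={\rm Re}\,z$. Take smooth periodic functions $\ell>0$, $R\ge0$, $r$ and $g$ of $x$. We require that $\min g=0$ and that $R$ vanish near the zeros of $g$. Define
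\[
\om_1=\ell\,i\,dz\wedge d\bar z,\qquad\om=\om_1+\beta,\qquad\alpha\rho=r\om_1+R\beta,\qquad\mu=-\frac{(n-1)!}{4\ell}\,g'' .
\]
Then $\om$ is K\"ahler and $\int_X\mu=0$. By Theorem \ref{T1}(a), an admissible solution is invariant under all translations preserving the data, so it depends only on $x$. For $f=e^{u(x)}$, equation (\ref{FY}) reads $(f-R/f)''=g''$. Its positive solutions are given by
\[
f-R/f=y,\qquad y=m+g,\qquad m>0,
\]
and they satisfy $\min f=m$.

The eigenvalues of $\om'$ are $\lambda_1=f+r/f+n\alpha u''/(2\ell)$ and $\nu=f+R/f>0$, the latter with multiplicity $n-1$. They lie in $\Gamma_2$ exactly when $\lambda_1+\frac{n-2}2\nu>0$. Multiplying by $2f/n$, we find that $m\in\Sc$ if and only if
\begin{equation}\label{adm}
\Psi(x,m):=f^2+\frac{\alpha}{\ell}fu''>q(x):=-\frac{2r+(n-2)R}n\qquad\text{for all }x .
\end{equation}
The function $r$ enters only through $q$, so $q$ may be prescribed freely. On intervals where $R=0$,
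\begin{equation}\label{Psi0}
\Psi=y^2+\frac\alpha\ell\Big(g''-\frac{g'^2}y\Big).
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

(a) Take $\ell=1$, $r=R=0$ and $g=b(1-\cos x)$ with $b>0$. By (\ref{mstar0}), $m_*^2=|\alpha|b$. By (\ref{Psi0}), $\Psi\ge m^2-|\alpha|b$, with equality at $x=0$. Hence $\Sc=(m_*,\infty)$.

\medskip
(b) Take $r=R=0$, and let $g$ be linear and non-constant on an interval $J$. Let $\ell=1$ outside $J$, so that $\mu$ does not depend on $\ell$. At a point $x_0\in J$, condition (\ref{adm}) says that
\[
\ell(x_0)\big(m+g(x_0)\big)^3>\alpha g'(x_0)^2 .
\]
Thus $\inf\Sc\to\infty$ as $\ell(x_0)\to0$.

\medskip
(c) Let $U\subset(0,\infty)$ be open and contain a half-line. Then $\Sigma=[0,\infty)\setminus U$ is compact, say $\Sigma\subset[0,\Lambda]$. Take $\ell=1$. On an open interval $J$, we shall have $g'=b$ for a large constant $b$, and $R$ will be constant. On $J$, the quantity $\Psi$ is then a function of $y$ alone. We claim that, for a suitable value of $R$, this function attains its infimum $\Psi_0$ over $(0,\infty)$ at a single point $y_0$, and that $y_0\to\infty$ as $b\to\infty$.

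If $\alpha<0$, take $R=0$. Then $\Psi=y^2+|\alpha|b^2/y$, and the claim is clear.

If $\alpha>0$, define $R$ on $J$ by $16R^{3/2}=\alpha b^2$. Write $f=\sqrt R\,s$, so that $y=\sqrt R\,(s-1/s)$ with $s>1$. Since $u''=-b^2y(y^2+4R)^{-3/2}$, we obtain
\[
\Psi=R\Big(s^2-\frac{16s^3(s^2-1)}{(s^2+1)^3}\Big),\qquad\frac{d\Psi}{ds}=2Rs\big(1-8k(s)\big),
\]
where
\[
k(s)=\frac{s(-s^4+8s^2-3)}{(s^2+1)^4},\qquad k'(s)=\frac{3(s^2-1)(s^4-14s^2+1)}{(s^2+1)^5}.
\]
On $[1,\infty)$, the function $k$ decreases from $k(1)=1/4$ to a negative minimum, and then increases to $0$. So $d\Psi/ds$ changes sign exactly once, from negative to positive. The point $y_0$ is a fixed multiple of $\sqrt R$, and the claim follows.

Fix $b$ so large that $y_0>\Lambda+1$ and $(\Lambda+2)/b<\pi$. Choose $J$, $g$ and $R$ as above, in such a way that $g(J)=(y_0-\Lambda-1,\,y_0+1)$. The function $\Psi(x,m)$ is bounded below for $m>0$. Near the zeros of $g$, this follows from (\ref{Psi0}) and the inequality $g'^2\le Cg$, valid since $g\ge0$. Away from them, $\Psi$ is continuous up to $m=0$ and tends uniformly to $\infty$ as $m\to\infty$. Choose $C_0$ with $\Psi>-C_0$.

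Let $d\ge0$ be a smooth function on $\R$ whose zero set is $\Sigma$. Let $0\le\tau\le1$ be a cutoff function supported in $J$, equal to $1$ at the points of $J$ where $0\le y_0-g\le\Lambda$. Prescribe
\[
q=\tau\big(\Psi_0-d(y_0-g)\big)-(1-\tau)C_0 .
\]
Then
\[
\Psi-q=\tau\big(\Psi-\Psi_0+d(y_0-g)\big)+(1-\tau)(\Psi+C_0)\ge0 .
\]
Equality holds at $(x,m)$ exactly when $\tau(x)=1$, $m+g(x)=y_0$ and $d(m)=0$. Such a point $x$ exists if and only if $m\in\Sigma$. By (\ref{adm}), $\Sc=U$. Q.E.D.

\end{document}
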